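\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Con}{\mathfrak{Con}}
\newcommand{\con}{\mathfrak{con}}
\newcommand{\Ham}{\mathfrak{Ham}}
\newcommand{\Diff}{\mathfrak{Diff}}
\newcommand{\CR}{\mathfrak{CR}}
\newcommand{\gQ}{\mathfrak{Q}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\hook}{\mathbin{\lrcorner}}

\begin{document}

\title[The Strict Contactomorphism Group and Its Tori]{The Strict Contactomorphism Group of a Quasi-Regular Contact Form and Its Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

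\begin{abstract}
I give a short proof of Boyer's theorem that, for a quasi-regular contact form on a compact manifold, the identity component of the strict contactomorphism group modulo the Reeb circle is isomorphic, as a Fr\'echet Lie group, to the Hamiltonian group of the quotient orbifold. The proof consists of one Moser argument and the Poincar\'e lemma, and the correspondence between maximal tori follows at once. Two further theorems of Boyer, on conjugacy of lifted tori and on the size of Sasaki bouquets, are false as stated. I give counterexamples and prove corrected versions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this note is to give a short proof of the theorem that underlies Boyer's comparison \cite{Boy13} of symplectic and contact tori. Let $\eta$ be a contact form on a compact connected manifold $M$ whose Reeb flow forms a circle group $\Xi$, and let $(\cB,\omega)$ be the quotient symplectic orbifold. Theorem 6.1 of \cite{Boy13} asserts that there is an isomorphism of Fr\'echet Lie groups
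\begin{equation}\label{iso}
\Con(M,\eta)_0/\Xi\approx\Ham(\cB,\omega).
\end{equation}
Its companion, Proposition 6.3, says that a Hamiltonian torus lifts to a torus, and is maximal exactly when the lift is maximal in the group of all contactomorphisms. Both are proved in full below, as Theorem \ref{main} and Proposition \ref{tori}, and the Lie group structures are constructed along the way. Only definitions are taken from \cite{Boy13}, which I cite by the numbering of its arXiv version.

When $\Xi$ acts freely, (\ref{iso}) as a statement about abstract groups goes back to Kostant \cite{Kos70}, Souriau \cite{Sou70} and Banyaga \cite{Ban78}, and the statement on tori is due to Lerman \cite{Ler02}. Most of the work lies in the smooth structures. In the free case these were treated by Omori \cite{Omo97}, Ratiu and Schmid \cite{RS81} and Vizman \cite{Viz97}, and for $S^3$ again in \cite{DGL21}. The approach of \cite{RS81}, as revised by Ebin and Preston \cite{EP13}, goes through Sobolev completions, Hodge theory and the implicit function theorem. For orbifolds the only proof I know of is Boyer's. He builds the two sides of (\ref{iso}) separately and then compares their Lie algebras. The left side requires Lychagin's charts on the full contactomorphism group. The right side requires the manifold structure on orbifold diffeomorphism groups, Weinstein charts for orbifolds, the flux homomorphism, and the discreteness of the flux group of a rational class.

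None of this machinery is needed. I construct a single chart on $\Diff(M)$, in which the equation $\phi^*\eta=\eta$ becomes the linear equation $\pounds_X\eta=0$ and $\Xi$ acts by translation. It is a variant of the charts of Weinstein \cite{Wei71} and Lychagin \cite{Lyc75}, obtained directly by Moser's method \cite{Mos65}. On the orbifold side there is nothing to construct. A strict contactomorphism is recovered locally from the map it covers by integrating a closed $1$-form on a ball, and this shows that the quotient chart is already a chart for $\Ham(\cB,\omega)$.

Boyer announces three main theorems for his Section 6, and (\ref{iso}) is the first. I do not prove the next two as they are stated, because they are false. Theorem 6.4 claims that maximal Hamiltonian tori are conjugate in $\Ham(\cB,\omega)$ if and only if their lifts are conjugate by a contactomorphism; the ``if'' part fails. Theorem 6.6 deduces that there is a Sasaki bouquet, based at the Reeb field, with as many cones as there are Hamiltonian conjugacy classes; this count can be too large. Theorems \ref{conj} and \ref{bouquet} below replace them. The other results of \cite{Boy13}, including those on toric manifolds, are not considered here.

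Here is the plan. Section \ref{basic} fixes the conventions, and Section \ref{strict} constructs the chart. Section \ref{ham} begins by completing the proof of (\ref{iso}), and then turns to tori, conjugacy and bouquets. Section \ref{examples} contains the counterexamples. It quotes several theorems on symplectic $4$-manifolds, which are used nowhere else.

\section{Basic Notions}\label{basic}

\subsection{Quasi-Regular Contact Forms}
Throughout, $M$ is a compact connected manifold with a quasi-regular K-contact structure. We write $\eta$ for the contact form, $\cD=\ker\eta$ for the contact bundle, $\xi$ for the Reeb field and $R_t$ for its flow. Thus the $R_t$ form a circle $\Xi$ of isometries of a Riemannian metric \cite{BG08}, whose exponential map is denoted by $\exp$. After multiplying $\eta$ by a constant we have $\Xi=\bR/\bZ$. The form $\eta$ is {\it regular} if $\Xi$ acts freely.

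Let $\Con(M,\cD)$ and $\Con(M,\eta)$ be the groups of diffeomorphisms preserving $\cD$ and $\eta$, respectively. An element of the first group lies in the second exactly when it preserves $\xi$. In particular, $\Xi$ is central in $\Con(M,\eta)$. By Cartan's formula, the space $\con(M,\eta)$ of vector fields with $\pounds_X\eta=0$ consists of the fields $X_H$ given by
$$\eta(X_H)=H,\qquad X_H\hook d\eta=-dH,$$
where $H$ runs over the $\Xi$-invariant smooth functions.

Given smooth maps $a:N\to M$ and $h:N\to\bR$ or $\bR/\bZ$, let $R_ha$ be the map $y\mapsto R_{h(y)}(a(y))$. Since $R_t^*\eta=\eta$ and $\eta(\xi)=1$, we have
\begin{equation}\label{gauge}
(R_ha)^*\eta=a^*\eta+dh.
\end{equation}

\subsection{The Quotient Orbifold}
Let $\pi:M\to\cB=M/\Xi$ be the projection. A {\it slice} at $x\in M$ is the image $U$ under $\exp$ of a small ball about $0$ in $\cD_x$. The stabilizer $\Gamma\subset\Xi$ of $x$ is finite, and it acts on $\cD_x$ effectively by linear symplectic maps. By the slice theorem $\pi(U)=U/\Gamma$, and the stabilizers of the points of $U$ lie in $\Gamma$. The slices are the uniformizing charts of $\cB$, and $\omega$ is given on $U$ by $d\eta|_U$. Smooth functions on $\cB$ are the same as $\Xi$-invariant smooth functions on $M$.

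Let $M^\circ$ be the open set where $\Xi$ acts freely; it is a principal circle bundle. The set $U\setminus M^\circ$ corresponds to a finite union of proper symplectic subspaces of $\cD_x$, and these have codimension at least two. So {\it $U\cap M^\circ$ is connected and dense in $U$}. It follows that $M^\circ$ is connected and dense in $M$.

\subsection{The Hamiltonian Group}
The group $\Ham(\cB,\omega)$ consists of the time-one maps of the flows of time-dependent smooth Hamiltonians on $\cB$. As in \cite{Boy13}, its elements are maps of the underlying space. A {\it local lift} of such a map $f$ is a smooth map $\tilde f:U\to V$ of slices with $\pi\tilde f=f\pi$. A curve $f_s$ is {\it smooth} if near each parameter value and each point it has local lifts that are jointly smooth in $(s,u)$. The $C^\infty$ topology is that of $C^\infty$ convergence of suitable local lifts. It is first countable, since $\cB$ is compact.

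When a group of diffeomorphisms of $M$ or $\cB$ is called a Fr\'echet Lie group, it is understood that the underlying topology is the $C^\infty$ topology and that the smooth curves are the jointly smooth ones. There is at most one such structure, because a map of Fr\'echet manifolds that preserves smooth curves is smooth \cite{KM97}. We also use the standard facts that $\Diff(M)$ is a Fr\'echet Lie group, open in $C^\infty(M,M)$, and that composition of smooth maps is smooth \cite[\S\S 42--43]{KM97}.

\section{The Group of Strict Contactomorphisms}\label{strict}

\subsection{Linearizing the Equation $\phi^*\eta=\eta$}
A vector field $X$ determines two maps $\exp(\pm X/2):M\to M$, and the pullbacks of $\eta$ under them differ by $\pounds_X\eta$ to first order. A small correction makes this exact.

\begin{lemma}\label{linear}
There is a diffeomorphism $\Psi=(\Psi_-,\Psi_+)$ from a neighborhood of the zero section in $TM$ onto a neighborhood of the diagonal in $M\times M$, with $\Psi(0_x)=(x,x)$, such that
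\begin{equation}\label{exact}
(\Psi_+\circ X)^*\eta-(\Psi_-\circ X)^*\eta=\pounds_X\eta
\end{equation}
for every vector field $X$ with values in the domain of $\Psi$. Moreover, $\Psi(w+c\xi)=(\Psi_-(w),R_c\Psi_+(w))$ whenever both sides are defined.
\end{lemma}

\begin{proof}
Let $\tau$ be the bundle projection of $\cD$, and define $e_\pm:\cD\to M$ by $e_\pm(v)=\exp(\pm v/2)$. On the total space of $\cD$ consider the $1$-forms
$$(\beta_0)_v=\tau^*(v\hook d\eta),\qquad \beta_1=e_+^*\eta-e_-^*\eta,\qquad \beta_t=(1-t)\beta_0+t\beta_1.$$
The Reeb flow acts on $\cD$, with generator $\hat\xi$ say, and $\tau$ and $e_\pm$ are equivariant. So each $\beta_t$ is invariant and vanishes on $\hat\xi$, whence $\hat\xi\hook d\beta_t=0$.

At points of the zero section we have $T\cD=TM\oplus\cD$ and $de_\pm(a,b)=a\pm b/2$. At these points, for $t=0$ and $t=1$ and hence for all $t$,
$$\beta_t=0,\qquad d\beta_t\bigl((a,b),(a',b')\bigr)=d\eta(a,b')+d\eta(b,a').$$
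This $2$-form is nondegenerate on $\cD\oplus\cD$. Therefore, near the zero section and for all $t\in[0,1]$, the form $d\beta_t$ is nondegenerate on the complement $\ker\tau^*\eta$ of $\hat\xi$. So there is a unique smooth vector field $Y_t$ in $\ker\tau^*\eta$ with
$$Y_t\hook d\beta_t=\beta_0-\beta_1,$$
both sides being zero on $\hat\xi$. It vanishes on the zero section. Hence its flow $\psi_t$ fixes the zero section and is defined near it for $t\in[0,1]$. Cartan's formula gives $\frac{d}{dt}\psi_t^*\beta_t=d\,\psi_t^*(\beta_t(Y_t))$, so
$$\psi_1^*\beta_1=\beta_0+dk$$
for a function $k$ that vanishes on the zero section.

Write tangent vectors as $v+z\xi$ with $v\in\cD$ and $z\in\bR$, and put
$$\Psi(v+z\xi)=\bigl(e_-(\psi_1v),\ R_{z-k(v)}\,e_+(\psi_1v)\bigr).$$
This is the change of variables $(v,z)\mapsto(\psi_1v,z-k(v))$, which fixes the zero section, followed by $(v,z)\mapsto(e_-(v),R_ze_+(v))$. Along the zero section the second map has the invertible differential $(a,b,c)\mapsto(a-b/2,\,a+b/2+c\xi)$. As $\Psi(0_x)=(x,x)$, it follows that $\Psi$ is a diffeomorphism of suitable neighborhoods. By (\ref{gauge}),
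$$\Psi_+^*\eta-\Psi_-^*\eta=\psi_1^*\beta_1+dz-dk=\beta_0+dz.$$
The pullback of the right side by a vector field $X$ is $X\hook d\eta+d(\eta(X))=\pounds_X\eta$. The last assertion is visible from the formula for $\Psi$.
\end{proof}

\subsection{The Lie Group Structure}
From now on $G$ denotes the identity component $\Con(M,\eta)_0$.

\begin{proposition}\label{lie}
The group $\Con(M,\eta)$ is a Fr\'echet Lie subgroup of $\Diff(M)$ modelled on $\con(M,\eta)$. The quotient $G/\Xi$ is a Fr\'echet Lie group modelled on $\con(M,\eta)/\bR\xi$, and $G\to G/\Xi$ is a smooth principal circle bundle.
\end{proposition}

\begin{proof}
For a $C^1$-small vector field $X$ put
$$\chi(X)=(\Psi_+\circ X)\circ(\Psi_-\circ X)^{-1}.$$
This is the diffeomorphism whose graph is $\Psi(X(M))$. The map $\chi$ is a chart for $\Diff(M)$ at the identity. Indeed, it is smooth, and it has the smooth inverse $\phi\mapsto b\circ(\tau\circ b)^{-1}$, where $b=\Psi^{-1}\circ(\mathrm{id},\phi)$ and $\tau$ now denotes the projection of $TM$. By (\ref{exact}), $\chi(X)$ preserves $\eta$ if and only if $X$ lies in the closed subspace $\con(M,\eta)$. This proves the first statement.

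Lemma \ref{linear} also gives $\chi(X+c\xi)=R_c\chi(X)$ for small $c$. Fix $x_0\in M$, and let $W$ be a small neighborhood of $0$ in the closed complement $\{X_H: H(x_0)=0\}$ of $\bR\xi$. Then
$$\Xi\times W\to G,\qquad (c,X)\mapsto R_c\chi(X)$$
is a local diffeomorphism. It is injective if $W$ is small enough. For if $R_c\chi(X)=\chi(X')$, then $R_c$ is close to the identity, so $c$ may be taken small; then $X'=X+c\xi$, which forces $c=0$. The translates of this map give charts for $G/\Xi$ and local trivializations of $G\to G/\Xi$. The group operations of $G/\Xi$ are smooth because they lift locally to those of $G$.
\end{proof}

\section{Strict Contactomorphisms and Hamiltonian Diffeomorphisms}\label{ham}

\subsection{The Central Extension}
Every $\phi\in G$ commutes with $\Xi$, and so covers a map $\rho(\phi)$ of $\cB$. To get a local lift of $\rho(\phi)$, restrict $\phi$ to a small slice at $x$ and project along $\xi$ to a slice at $\phi(x)$. This description shows that the homomorphism $\rho$ is continuous and takes smooth curves to smooth curves.

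\begin{theorem}\label{main}
Let $\eta$ be the contact form of a quasi-regular K-contact structure on a compact connected manifold $M$. Then $\Ham(\cB,\omega)$ is a Fr\'echet Lie group modelled on $C^\infty(\cB)/\bR$, and $\rho$ induces an isomorphism of Fr\'echet Lie groups
$$\Con(M,\eta)_0/\Xi\approx\Ham(\cB,\omega).$$
\end{theorem}

\begin{proof}
The image and the kernel are found as in the classical case. The field $X_H$ projects on each slice to the Hamiltonian vector field of $H$. Hence the flow of $X_{H_t}$ covers the Hamiltonian flow of $H_t$. The flows of the fields $X_{H_t}$ are exactly the smooth paths in $\Con(M,\eta)$ that start at the identity, and by Proposition \ref{lie} their endpoints fill out $G$. Thus $\rho(G)=\Ham(\cB,\omega)$.

If $\rho(\phi)=\mathrm{id}$, then $\phi=R_c$ on $M^\circ$ for a smooth function $c:M^\circ\to\bR/\bZ$, and $dc=0$ by (\ref{gauge}). Since $M^\circ$ is connected and dense, $\phi\in\Xi$. So $\rho$ induces an isomorphism of groups $G/\Xi\to\Ham(\cB,\omega)$.

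It remains to see that the inverse preserves smooth curves and is continuous. Let $f_s$ be a smooth curve in $\Ham(\cB,\omega)$, and choose $\phi_s\in G$ covering $f_s$, with no regard for the dependence on $s$. We work near a fixed parameter value. Let $U$ be a slice on which $f_s$ has local lifts $\tilde f_s$ that are smooth in $s$. For each $s$ we have $\phi_s=R_b\tilde f_s$ on $U\cap M^\circ$ for a smooth function $b:U\cap M^\circ\to\bR/\bZ$, and (\ref{gauge}) gives
$$db=\eta|_U-\tilde f_s^*\eta.$$
The right side is smooth on the whole ball $U$, and it is closed there by density. Let $h_s$ be its primitive obtained by integrating along radii, which is smooth in $s$. Since $U\cap M^\circ$ is connected and dense, $b-h_s$ is a constant $c(s)\in\bR/\bZ$, and
\begin{equation}\label{local}
\phi_s|_U=R_{c(s)}\,a_s,\qquad\text{where $a_s=R_{h_s}\tilde f_s$ is smooth in $s$.}
\end{equation}

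Choose finitely many such slices $U_i$ whose images cover $\cB$, and let $c_i$ and $a_{i,s}$ be as in (\ref{local}). If $\pi(U_i)$ meets $\pi(U_j)$, there are $u\in U_i\cap M^\circ$ and $t$ with $R_tu\in U_j$. As $\phi_s$ commutes with $R_t$,
$$a_{j,s}(R_tu)=R_{t+c_i(s)-c_j(s)}\,a_{i,s}(u).$$
Now $a_{j,s}(R_tu)$ and $a_{i,s}(u)$ are smooth curves in the principal bundle $M^\circ$, so $c_i-c_j$ is smooth. Since $\cB$ is connected, every $c_i-c_1$ is smooth. The map $R_{-c_1(s)}\phi_s\in G$ covers $f_s$, and on the open set $\Xi\cdot U_i$ it is given by
$$R_tu\longmapsto R_{t+c_i(s)-c_1(s)}\,a_{i,s}(u).$$
It is therefore smooth in $s$, and $f_s$ corresponds to a smooth curve in $G/\Xi$.

Finally, let $s$ range over $\{1,2,\dots,\infty\}$ and suppose that $f_s\to f_\infty$. The same argument, with ``smooth in $s$'' replaced by ``convergent in $C^\infty$ as $s\to\infty$'', gives a convergent sequence in $G$ covering $f_s$. Thus $G/\Xi\to\Ham(\cB,\omega)$ is a homeomorphism that matches the smooth curves, and the theorem follows from Proposition \ref{lie}.
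\end{proof}

\begin{remark}
The argument uses only that $f_s$ is covered by some element of $G$, and never refers to a Hamiltonian isotopy from the identity to $f_s$. This is why the flux group does not appear.
\end{remark}

\subsection{The Correspondence of Tori}
A {\it torus} in one of our groups is the image of an effective smooth action of $(S^1)^r$ with $r\geq0$. It is {\it maximal} if it lies in no larger torus. For $T\subset\Ham(\cB,\omega)$ put $\hat T=\rho^{-1}(T)$. This group contains $\Xi$, and is written $\rho^{-1}(T)\times\Xi$ in \cite{Boy13}. Lerman \cite{Ler02} remarked that $\hat T$ is easily seen to be a torus once it is known to be a Lie group. Theorem \ref{main} supplies this, and the second half of the next proof is also his.

\begin{proposition}\label{tori}
The map $T\mapsto\hat T$ is an inclusion-preserving bijection from the tori in $\Ham(\cB,\omega)$ to the tori in $\Con(M,\cD)$ that contain $\Xi$. In particular, $T$ is maximal in $\Ham(\cB,\omega)$ if and only if $\hat T$ is maximal in $\Con(M,\cD)$.
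\end{proposition}

\begin{proof}
By Proposition \ref{lie} and Theorem \ref{main}, $\hat T$ is a smooth principal circle bundle over $T$. So it is a compact connected Lie group acting smoothly on $M$. As a central extension of an Abelian group it is nilpotent, and hence it is a torus.

Conversely, a torus $K$ with $\Xi\subset K\subset\Con(M,\cD)$ preserves $\cD$ and $\xi$, hence $\eta$. Being connected, it lies in $G$. So $K=\hat T$ for the torus $T=\rho(K)\approx K/\Xi$.
\end{proof}

\subsection{Conjugacy and Bouquets}
The next result replaces Theorem 6.4 of \cite{Boy13}, and part (1) contains the valid direction of that theorem. The use of critical points in part (2) is a familiar way of finding closed orbits in K-contact geometry, cf.\ \cite{Ruk95}.

\begin{theorem}\label{conj}
Let $T_1$ and $T_2$ be tori in $\Ham(\cB,\omega)$.
\begin{enumerate}
\item They are conjugate in $\Ham(\cB,\omega)$ if and only if $\hat T_1$ and $\hat T_2$ are conjugate in $\Con(M,\eta)_0$.
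\item If $\eta$ is regular and $\phi\in\Con(M,\cD)$ conjugates $\hat T_1$ to $\hat T_2$, then $\phi^*\eta=\pm\eta$. Hence $T_1$ and $T_2$ are conjugate by a diffeomorphism $f$ with $f^*\omega=\pm\omega$.
\item If $\eta$ is regular, $\cB$ is simply connected, and $T_1$ and $T_2$ are conjugate by such an $f$, then $\hat T_1$ and $\hat T_2$ are conjugate in $\Con(M,\cD)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) holds because $\rho$ is onto and $\hat T_i$ is the full preimage of $T_i$.

For (2), let $\xi'=\phi_*\xi$. This field is transverse to $\cD$, and all its orbits have minimal period $1$. It lies in the Lie algebra of $\hat T_2$, so $\xi'=X_H$ for an invariant function $H$ without zeros. If $x$ is a critical point of $H$, then $\xi'=H(x)\xi$ along the Reeb orbit of $x$, and comparing minimal periods gives $|H(x)|=1$. Applying this at the maximum and the minimum of $H$ shows that $H$ is the constant $\pm1$. Thus $\phi_*\xi=\pm\xi$, so $\phi^*\eta=\pm\eta$, and $\phi$ descends to the required $f$.

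For (3), recall that over a simply connected manifold a circle bundle with connection is determined up to isomorphism by its curvature. Apply this to $f^*(M,\eta)$ and $(M,\pm\eta)$, reversing the circle action in the case of the minus sign. We get a diffeomorphism $\phi$ that covers $f$ and satisfies $\phi^*\eta=\pm\eta$. The torus $\phi\hat T_1\phi^{-1}$ contains $\Xi$ and covers $T_2$, so it equals $\hat T_2$ by Proposition \ref{tori}.
\end{proof}

Next I recall some terminology from Section 4 of \cite{Boy13}. For a complex structure $J$ on $\cD$ compatible with $d\eta$, let $\CR(\cD,J)$ be the group of contactomorphisms preserving $J$. The conjugacy class in $\Con(M,\cD)$ of its maximal tori is denoted by $\gQ(J)$. The {\it Sasaki cone} of $J$ is the set of vector fields $X$ that preserve $\cD$ and $J$ and have $\eta(X)>0$, taken modulo $\CR(\cD,J)$. An {\it $N$-bouquet based at $\xi$} consists of $N$ Sasaki cones, all containing $\xi$, whose classes $\gQ(J)$ are distinct.

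Let $\gn(\omega)$ be the number of conjugacy classes of maximal tori in $\Ham(\cB,\omega)$. Let $\gn_\pm(\omega)$ be the number of classes of these tori under conjugation by diffeomorphisms $f$ with $f^*\omega=\pm\omega$. Theorem 6.6 of \cite{Boy13} claims an $\gn(\omega)$-bouquet based at $\xi$. What is true is the following.

\begin{theorem}\label{bouquet}
For each maximal torus $T\subset\Ham(\cB,\omega)$ there is a compatible $J$ whose Sasaki cone contains $\xi$ and for which $\gQ(J)$ is the class of $\hat T$. Hence there is an $N$-bouquet based at $\xi$, where $N\leq\gn(\omega)$ is the number of conjugacy classes in $\Con(M,\cD)$ of these tori $\hat T$. If $\eta$ is regular then $N\geq\gn_\pm(\omega)$, with equality when $\cB$ is simply connected.
\end{theorem}

\begin{proof}
Average a metric on $\cD$ over $\hat T$, and let $J$ be the compatible complex structure obtained from it and $d\eta$ by polar decomposition. Then $\hat T$ preserves $J$, so $\xi$ lies in the Sasaki cone of $J$. By Proposition \ref{tori}, $\hat T$ is maximal in $\Con(M,\cD)$, and therefore in $\CR(\cD,J)$. The three statements about $N$ follow from the three parts of Theorem \ref{conj}.
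\end{proof}

\section{Counterexamples}\label{examples}

\subsection{A Regular Example in Dimension Five}
The first example contradicts both Theorem 6.4 and Theorem 6.6 of \cite{Boy13}. It rests on the difference between symplectic and Hamiltonian conjugacy, which is emphasized in \cite{Pin08}, and on the known device of swapping balls, cf.\ \cite{LW19}.

\begin{example}\label{ex1}
Give $\CP^2$ the Fubini--Study form in which a line has area $5$, and the circle action $[z_0:z_1:\lambda z_2]$. Perform four equivariant blow-ups with exceptional spheres of area $1$. The first three are centered on the fixed line, and the fourth at the isolated fixed point. Karshon and Kessler \cite{KK07} show that this is possible. They also show that when $k\geq4$ and $1/\epsilon$ is an integer, a $k$-fold blow-up of $\CP^2$ with all sizes equal to $\epsilon$ times the area of a line has no effective Hamiltonian $2$-torus action. So we obtain a simply connected integral symplectic manifold $(\cB,\omega)$ in which every Hamiltonian circle is a maximal torus. Let $(M,\eta)$ be its Boothby--Wang bundle.

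Let $L$ be the class of a line and $E_1,\dots,E_4$ the exceptional classes. Our circle, which we call $T_4$, has two fixed spheres, in the classes $E_4$ and $L-E_1-E_2-E_3$. By McDuff \cite{McD98}, the space of symplectic embeddings of a disjoint union of closed balls into $\CP^2$ is connected. Apply this, with isotopy extension, to slight enlargements of our four parametrized balls. For $i=1,2,3$ we get a symplectomorphism of $\CP^2$ that exchanges the $i$th ball with the fourth and fixes the other two. It induces a symplectomorphism $\sigma_i$ of $\cB$ taking $E_4$ to $E_i$. Put $T_i=\sigma_iT_4\sigma_i^{-1}$.

The only fixed sphere of $T_i$ with self-intersection $-1$ has class $E_i$, and Hamiltonian diffeomorphisms act trivially on homology. So {\it the maximal tori $T_1,\dots,T_4$ are pairwise non-conjugate in $\Ham(\cB,\omega)$}. Yet {\it their lifts are all conjugate in $\Con(M,\cD)$}, by Theorem \ref{conj}(3).

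Now let $m$ be the number of classes of maximal Hamiltonian tori under conjugation by symplectomorphisms. This number is finite for every closed symplectic $4$-manifold \cite[Theorem 1.1]{Pin08}, and we have just shown that $\gn(\omega)\geq m+3$. By Proposition \ref{tori} and Theorem \ref{conj}(3), the tori that contain $\Xi$, including $\Xi$ itself, fall into at most $m+1$ conjugacy classes in $\Con(M,\cD)$. If the Sasaki cone of $J$ contains $\xi$, then $\Xi\subset\CR(\cD,J)$, and so $\gQ(J)$ is one of these classes. Hence {\it there is no $\gn(\omega)$-bouquet based at $\xi$}.

Here $\gn(\omega)$ is finite. Indeed, the symplectomorphisms of $\cB$ that act trivially on homology form a connected group \cite{LLW15}, which is therefore $\Ham(\cB,\omega)$, and this subgroup has finite index because the intersection form is definite on $[\omega]^\perp$.
\end{example}

\begin{remark}
The proof of Theorem 6.4 in \cite{Boy13} equates the function $\eta(\phi_*X)$ with $(\phi^*\eta)(X)$, whereas the two differ by composition with $\phi$. It thereby reaches the conclusion that tori with conjugate lifts are equal.
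\end{remark}

\subsection{An Orbifold Example}
One might hope to repair that theorem by allowing conjugation by every $f$ with $f^*\omega=\pm\omega$. This fails too, so regularity cannot be dropped from Theorem \ref{conj}(2). The manifold below is a fiber join in the sense of Yamazaki \cite{Yam99}.

\begin{example}\label{ex2}
Let $Z=S^2\times S^2$ with factors of area $2$ and $1$. It carries two Hamiltonian $2$-tori $T'$ and $T''$, whose moment polygons have edges of lattice lengths $2,1,2,1$ and $3,1,1,1$, respectively \cite{Kar03}. Let $(P,\alpha)$ be the Boothby--Wang bundle of $Z$. Write $\alpha_1,\alpha_2$ for the pullbacks of $\alpha$ to $P\times P$, and $\omega_1,\omega_2$ for the corresponding $2$-forms on $Z\times Z$. On $S^3$ use the coordinates $z_j=r_je^{2\pi i\theta_j}$. Let $M$ be the quotient of $P\times P\times S^3$ by the free action of $\bR^2/\bZ^2$ given by
$$(s,t)\cdot(p,q,z_1,z_2)=\bigl(s\cdot p,\ t\cdot q,\ e^{-2\pi i(2s+t)}z_1,\ e^{-2\pi i(s+2t)}z_2\bigr).$$
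This is an $S^3$-bundle over $Z\times Z$, and the form
$$\eta_0=r_1^2(d\theta_1+2\alpha_1+\alpha_2)+r_2^2(d\theta_2+\alpha_1+2\alpha_2)$$
descends to it. The kernel of $\eta_0$ is the $d\eta_0$-orthogonal sum of the standard contact plane of the fiber and the horizontal space. On the latter $d\eta_0$ equals $(2r_1^2+r_2^2)\omega_1+(r_1^2+2r_2^2)\omega_2$, so $\eta_0$ is a contact form.

Put $\eta=\eta_0/(r_1^2+2r_2^2)$. Its Reeb field is $\partial_{\theta_1}+2\partial_{\theta_2}$, so it is quasi-regular. The singular locus of the $10$-dimensional orbifold $\cB$ is the image of $\{z_1=0\}$. It is a copy of $Z\times Z$ with the symplectic form $\frac12\omega_1+\omega_2$.

The torus $\hat T'\times\hat T''$ and the rotations of $z_1$ and $z_2$ induce a $6$-torus $K_1\subset\Con(M,\cD)$. Define $K_2$ in the same way from $\hat T''\times\hat T'$. Both contain $\Xi$, so they are the lifts of Hamiltonian $5$-tori $T_1$ and $T_2$, which are maximal for dimensional reasons. The involution $(p,q,z_1,z_2)\mapsto(q,p,z_2,z_1)$ descends to $M$, preserves $\eta_0$, and conjugates $K_1$ to $K_2$.

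Suppose that an orbifold diffeomorphism $f$ with $f^*\omega=\pm\omega$ conjugates $T_1$ to $T_2$. Its restriction to the singular locus conjugates the toric action of $T'\times T''$ to that of $T''\times T'$. So it matches the spheres fixed by their codimension one subtori, which are the spheres over the edges of the two moment polytopes, and it preserves their areas. With respect to $\frac12\omega_1+\omega_2$, the largest such area is $3$ for the first action and $2$ for the second. Hence no such $f$ exists.
\end{example}

\end{document}
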